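\documentclass[a4paper]{article}

\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Sig}{\Sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\NL}{\ensuremath{\mathrm{NL}}}
\newcommand{\PSPACE}{\ensuremath{\mathrm{PSPACE}}}

\begin{document}

\title{Deciding Whether a Regular Language is\\ Expressible by a Word Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A word equation expresses a language: the set of values that one of its variables takes in its solutions. It has long been known that some regular languages cannot be expressed in this way. Which ones can was known only in special cases, notably for thin regular languages. We solve the problem for all regular languages. If a regular language is expressible at all, then it is expressed by a canonical formula whose disjuncts have size polynomial in the size of its syntactic monoid, and this happens exactly when its automaton avoids a certain configuration of two states. Expressibility is \NL-complete for deterministic and \PSPACE-complete for nondeterministic automata. We prove corresponding results for word equations with length constraints, and we show that it is decidable whether a regular language is a finite union of pattern languages.
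\end{abstract}

\section{Introduction}

In \cite{KMP00} Karhum\"aki, Mignosi, and Plandowski began the systematic study of word equations as a means of defining languages, following earlier work of B\"uchi and Senger \cite{BS88}. A \emph{word equation} is a pair $U=V$ of words made of letters and variables. A solution substitutes words for the variables so that both sides become equal. Once a variable $X$ is singled out, the equation \emph{expresses} the set of all values which $X$ takes in solutions. A Boolean combination of equations can be replaced by one equation with more variables \cite{KMP00}, so we may use such combinations freely.

Solvability of word equations is decidable \cite{Makanin77}. It stays decidable if variables can be required to lie in given regular languages \cite{Schulz90}. String solvers handle these \emph{regular constraints} together with equations and with \emph{length constraints}, which are conditions on the lengths of the variables. It is natural to ask when a regular constraint adds nothing, because it can be rewritten in terms of the other two.

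\begin{example}\label{ex:first}
Let $\Sig=\{a,b,\#,\$\}$. The formula $X=Y\#Z\#Y'\wedge Za=aZ$ expresses the language $\Sig^*\#a^*\#\Sig^*$. We shall see that the similar language $\Sig^*\#\{a,b\}^*\#\Sig^*$ is not expressible, even with length constraints. If the letter $\$$ is removed from the alphabet, then the latter language is expressed by $X=Y\#Z\#Y'$. The language $(\Sig\Sig)^*$ is expressible with length constraints, but not without them.
\end{example}

The first methods for proving inexpressibility \cite{BS88,KMP00} show, for instance, that $\{a,b\}^*$ is not expressible over a three-letter alphabet. Day, Ganesh, Grewal, and Manea \cite{DGGM23} compared the expressive power of the various combinations of constraints and studied whether a property given in one of them can be stated in another. The work closest to ours is by Day, Ganesh, Grewal, Konefal, and Manea \cite{DGGKM24}. They characterize the expressible languages among the \emph{thin} regular languages, those in which some word never occurs as a factor, and they give partial results for other regular languages. The general case was left open there, and we know of no later solution. A related problem was solved by Thompson, Schweikardt, and Freydenberger \cite{TSF25}, who decide whether a regular language is definable in the logic FC. That logic is also built from word equations, but it has universal quantifiers, and its variables range only over factors of the input word.

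The simplest equations have the form $X=\pi$, where $X$ does not occur in $\pi$. They express the \emph{pattern languages}, which go back to Angluin \cite{Angluin80}. Their finite unions are the \emph{multi-pattern languages} of Kari, Mateescu, P\u{a}un, and Salomaa \cite{KMPS95}. The relation between patterns and regular languages is delicate \cite{JOS10,RS14}. To our knowledge, it has also remained open whether one can decide if a regular language is a multi-pattern language.

We show that all three questions are decidable: expressibility by word equations, expressibility by word equations with length constraints, and being a multi-pattern language (Corollary~\ref{cor:decidability}). The first two properties are characterized by a forbidden configuration in an automaton (Theorem~\ref{thm:main}), and the third by additional inequalities in the syntactic monoid (Theorem~\ref{thm:patterns}). We also decide whether two regular languages can be separated by an expressible language (Theorem~\ref{thm:separation}).

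Our method is the one by which Kari and Kopecki \cite{KK11} decided whether a regular language $L$ is a splicing language. They collect all rules that respect $L$, up to a size determined by the syntactic monoid. To show that this canonical system is as good as any other, they pump a word of $L$ beyond the reach of the unknown system, observe how that system treats the pumped word, and return to the original word by syntactic congruence. We use certain products of simple languages in the place of rules. Since a word equation can describe periodic factors of any length, pumping with one loop is not enough. We pump with two loops, and we treat separately the places where only one loop is available.

Two other ideas are borrowed. That a factor which is not tied to the boundaries between variables can be exchanged in a solution is due to \cite{KMP00} and to Plandowski and Rytter \cite{PR98}; for length constraints see \cite{DGGM23,DGGKM24}. Our forbidden configuration and our decomposition of words are modelled on the characterization of the languages of dot-depth $1/2$ \cite{PW97,GS08}.

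Section~\ref{sec:notation} fixes the notation and constructs the pumped words. Section~\ref{sec:equations} treats word equations, with and without length constraints. Section~\ref{sec:patterns} builds on it to treat patterns. The algorithms and their complexity are the subject of Section~\ref{sec:decidability}.

\section{Notation and Preliminaries}\label{sec:notation}

Throughout, $\Sig$ is a finite alphabet with at least two letters. The empty word is $\e$, the length of $w$ is $\abs w$, and $w[i]$ is the $i$-th letter of $w$. A nonempty word is \emph{primitive} if it is not a power of a shorter word. Every nonempty word is a power of a unique primitive word, its \emph{root}. We use three classical facts \cite{Lothaire83}. Two nonempty words commute if and only if they have the same root. Two words which do not commute freely generate a submonoid of $\Sig^*$. A primitive word $z$ occurs in $z^n$ only after prefixes whose length is a multiple of $\abs z$.

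A \emph{formula} is a Boolean combination of word equations. An \emph{assignment} is a morphism $h$ which maps variables to words over $\Sig$ and fixes the letters. A language is \emph{expressible} if, for some formula and some variable $X$, it is the set of words $h(X)$ where $h$ satisfies the formula. It is \emph{expressible with lengths} if the formula may also contain conditions on the lengths of the variables. These conditions may be arbitrary, but the formulas we construct only use the condition $\abs Y=d\abs Z$ for constants $d$.

A \emph{monomial} is a finite product of languages of the forms $\{a\}$, $c^*$, and $\Sig^*$, where $a\in\Sig$ and $c\in\Sig^+$. A \emph{modular monomial} may also have factors $\Sig$ and $(\Sig^d)^*$ with $d\ge1$. A factor $c^*$ has size $\abs c$, a factor $(\Sig^d)^*$ has size $d$, and the other factors have size $1$. The \emph{size} of a product is the sum of the sizes of its factors.

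If $c=z^k$ with $z$ primitive, then $c^*$ is expressed by $X=Y^k\wedge Yz=zY$. Expressible languages are clearly closed under product and union. Hence finite unions of monomials are expressible, and finite unions of modular monomials are expressible with lengths.

A deterministic finite automaton (DFA) $\cA$ is always complete, and all its states are reachable. We write $p\cdot w$ for the state reached from $p$ by $w$, and $L_p$ for the language accepted from $p$. Let $\eta\colon\Sig^*\to M$ be the morphism onto the transition monoid of $\cA$, and let $m=\abs M$. We call $\eta(w)$ the \emph{value} of $w$. The automaton has at most $m$ states. If it is minimal, then $M$ is the syntactic monoid of its language.

A word $x$ is a \emph{loop} at $s\in M$ if $s\,\eta(x)=s$. We say that $s$ \emph{forks} if it has two different loops of the same length.

\begin{lemma}\label{lem:loops}
If $s$ forks, then it has two different loops of some length $d_s\le 2m^2$. If $s$ does not fork, then its set of loops is $c_s^*$ for a word $c_s$ with $0\le\abs{c_s}\le m$.
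\end{lemma}

\begin{proof}
Read two words in parallel, starting from $s$, and record whether they have differed. This defines a graph on $M\times M\times\{0,1\}$. The element $s$ forks if and only if $(s,s,1)$ is reachable from $(s,s,0)$, and a shortest path gives the first claim.

Suppose $s$ does not fork and has a nonempty loop. For any loops $x$ and $y$, the words $xy$ and $yx$ are loops of the same length, so they are equal. Thus all nonempty loops have the same root. Let $c_s$ be the shortest one; it visits no element twice before returning, so $\abs{c_s}\le m$. Every loop can be written as $c_s^nx$ with $\abs x<\abs{c_s}$. Then $x$ is a loop, and therefore $x=\e$.
\end{proof}

We call a word \emph{flat} if none of its nonempty proper prefixes has a forking value.

\begin{lemma}\label{lem:flat}
Let $v$ be flat and $d\ge1$. There is a monomial $B_d(v)$ of size at most $2m^2d$ which contains $v$, and all of whose words have the value $\eta(v)$ and a length congruent to $\abs v$ modulo $d$. Its factors are letters and languages $(c_s^d)^*$, where $s$ does not fork.
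\end{lemma}

\begin{proof}
Write $v=a_1l_1\cdots a_kl_k$ with letters $a_i$, where $a_1l_1\cdots a_il_i$ is the longest prefix of $v$ with the value $s_i=\eta(a_1l_1\cdots a_i)$. The elements $s_i$ are pairwise different, so $k\le m$. If $l_i\ne\e$, then $s_i$ is the value of a nonempty proper prefix. It does not fork, and $l_i=c^n$ for $c=c_{s_i}$ and some $n$. Replace each such $l_i$ by $c^{\,n\bmod d}(c^d)^*$. The resulting monomial has size at most $m(1+m(d-1)+md)\le 2m^2d$.
\end{proof}

\subsection{A Pumping Argument}\label{sec:pumping}

We now pump several places of a word so that each of them contains many factors which can be recognized in any surroundings.

Let $u_0,\dots,u_t$ be words. For $j=1,\dots,t$ let $x_j\neq x_j'$ be words, all of the same length $d$. Given $N\ge1$, choose pairwise different integers $k_{j,i}\ge 4+\max\{\abs{u_0},\dots,\abs{u_t}\}$, where $1\le j\le t$ and $1\le i\le N$. Let
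\[
  g_j=x_j'\,x_j^{k_{j,1}}\,x_j'\,x_j^{k_{j,2}}\,x_j'\cdots x_j^{k_{j,N}}\,x_j',
  \qquad w=u_0g_1u_1\cdots g_tu_t .
\]
We call $w$ an \emph{$N$-pumped word}. Its \emph{markers} are the $tN$ words $x_j'x_j^{k_{j,i}}x_j'$. The \emph{core} of a marker $x'x^kx'$ is the factor $x^{k-2}$ which remains after removing $2d$ letters at each end. An occurrence of a word \emph{crosses} a position between two letters if it contains both letters.

\begin{lemma}\label{lem:markers}
Every marker occurs exactly once in $w$. In an arbitrary word, different occurrences of markers of $w$ have disjoint cores, and at most two such occurrences cross any given position.
\end{lemma}

\begin{proof}
A \emph{defect} of a word $g$ is an index $i\le\abs g-d$ with $g[i]\ne g[i+d]$. A \emph{gap} is a pair $(i,i')$ of consecutive defects, and its length is $i'-i$.

Consider a marker $x'x^kx'$. Let $\alpha$ and $\beta$ be the first and the last index at which $x$ and $x'$ differ. The defects of the marker lie in its first factor $x'$ and in its last factor $x$. Thus $(\beta,kd+\alpha)$ is a gap, which we call the \emph{main gap}. Its length is greater than $(k-1)d$ and at most $kd$. Wherever the marker occurs, its main gap is a gap of the surrounding word. As the exponents are pairwise different, the length of this gap determines the marker, and its position determines the occurrence. Hence different occurrences have different main gaps, and the interiors of these gaps are disjoint.

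The core lies in the interior of the main gap, so cores are disjoint. An occurrence extends fewer than $d$ letters to the left of its main gap and fewer than $2d$ letters to the right. Among three occurrences, the middle main gap has length greater than $3d$, so the outer two occurrences are disjoint. They cannot cross the same position.

Finally, consider the main gaps of the $tN$ occurrences displayed in $w$. Any other gap of $w$ lies before the first of them, after the last, or between two consecutive ones. Its length is therefore at most $3d+\max_j\abs{u_j}$, which is smaller than the length of every main gap. So there are no further occurrences in $w$.
\end{proof}

\section{Word Equations and Length Constraints}\label{sec:equations}

An \emph{obstruction} in a DFA consists of states $p,q$ and words $x,x',y$ such that
\[
  x\ne x',\quad \abs x=\abs{x'},\quad p\cdot x=p\cdot x'=p,\quad q\cdot x=q\cdot x'=q,\quad p\cdot y=q,\quad L_p\not\subseteq L_q ;
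\]
see Figure~\ref{fig:obstruction}. It is \emph{balanced} if, in addition, $\abs y=\abs x$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,thick,font=\footnotesize]
  \node[circle,draw] (p) at (0,0) {$p$};
  \node[circle,draw] (q) at (3,0) {$q$};
  \node (acc) at (0,-1.4) {accept};
  \node (rej) at (3,-1.4) {reject};
  \draw[->] (-1.4,0) -- node[above] {$u$} (p);
  \draw[->] (p) -- node[above] {$y$} (q);
  \path[->] (p) edge[loop above] node {$x,\ x'$} (p);
  \path[->] (q) edge[loop above] node {$x,\ x'$} (q);
  \draw[->] (p) -- node[left] {$v$} (acc);
  \draw[->] (q) -- node[right] {$v$} (rej);
\end{tikzpicture}
\caption{An obstruction. The word $u$ leads from the initial state to $p$, and $v\in L_p\setminus L_q$.}
\label{fig:obstruction}
\end{figure}

Our main result says that obstructions are the only reason for inexpressibility, and that one formula, determined by the transition monoid, works whenever any formula does.

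\begin{theorem}\label{thm:main}
Let $L$ be accepted by a DFA $\cA$ whose transition monoid has size $m$. The following are equivalent.
\begin{enumerate}[(a)]
\item $L$ is expressible.
\item $\cA$ has no obstruction.
\item $L$ is the union of the monomials of size at most $7m^4$ which are contained in $L$.
\end{enumerate}
Likewise, the following are equivalent.
\begin{enumerate}[(a$'$)]
\item $L$ is expressible with lengths.
\item $\cA$ has no balanced obstruction.
\item $L$ is the union of the modular monomials of size at most $22m^8$ which are contained in $L$.
\end{enumerate}
\end{theorem}

For the language $\Sig^*\#\{a,b\}^*\#\Sig^*$ of Example~\ref{ex:first}, the minimal automaton has a balanced obstruction. Take the initial state $q$, the state $p=q\cdot\#$, and $x=a$, $x'=b$, $y=\$$. For $(\Sig\Sig)^*$, the words $x=aa$, $x'=bb$, and $y=a$ give an obstruction, but there is no balanced one.

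The same monomials are optimal for separation. A language $S$ \emph{separates} $K$ from $K'$ if $K\subseteq S$ and $S\cap K'=\emptyset$. Here $S$ need not be regular.

\begin{theorem}\label{thm:separation}
Let $K$ and $K'$ be accepted by one DFA with two sets of final states, and let $m$ be the size of its transition monoid. If an expressible language separates $K$ from $K'$, then so does the union of the monomials of size at most $7m^4$ which are disjoint from $K'$. The same holds for expressibility with lengths and modular monomials of size at most $22m^8$.
\end{theorem}

There are finitely many modular monomials of each size, so (c) implies (a), and (c$'$) implies (a$'$). The other implications rest on two lemmas. Section~\ref{sec:solutions} shows that no formula can control all the cores of a pumped word. Section~\ref{sec:blocks} places every word in a small monomial whose unconstrained parts stand where pumping is possible. Section~\ref{sec:proof} combines the two.

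\subsection{Solution Modifications}\label{sec:solutions}

\begin{lemma}\label{lem:modify}
For every expressible language $S$ there is a number $N$ with the following property. In every $N$-pumped word $w=u_0g_1u_1\cdots g_tu_t\in S$ one can select one marker from each $g_j$ such that replacing the $t$ selected cores by arbitrary words yields a word in $S$.

If $S$ is expressible with lengths, the same holds provided that each core is replaced by a word of the same length.
\end{lemma}

\begin{proof}
Negated equations can be removed with the help of new variables. Indeed, $U\ne V$ holds if and only if, for suitable $Z,Z',Z''$,
\[
  \bigvee_{a\in\Sig}\bigl(U=VaZ\ \vee\ V=UaZ\bigr)\ \vee\ \bigvee_{a\ne b}\bigl(U=ZaZ'\ \wedge\ V=ZbZ''\bigr).
\]
So we may assume that the formula for $S$ is a disjunction of systems, each consisting of equations and possibly a length constraint. Let $C$ be the total length of all sides of all these equations, and let $N=2C+1$.

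Let $h$ satisfy one of the systems, with $h(X)=w$. For a side $U=U_1\cdots U_n$ of an equation, where each $U_i$ is a letter or a variable, the \emph{cuts} of $h(U)$ are the positions between $h(U_i)$ and $h(U_{i+1})$. There are at most $C$ cuts altogether. By Lemma~\ref{lem:markers}, at most $2C$ markers have an occurrence which crosses a cut. Hence each $g_j$ has a marker $f_j$ without such an occurrence. We select these markers.

Let $y_1,\dots,y_t$ be the replacement words. For any word $g$, let $\rho(g)$ be obtained by replacing the core of every occurrence of $f_j$ in $g$ by $y_j$, simultaneously for all $j$. This is well defined because the cores are disjoint. Define an assignment by $h'(Y)=\rho(h(Y))$ for all variables $Y$.

An occurrence of $f_j$ in $h(U)$ crosses no cut and has more than one letter. It therefore lies within the image of one variable. Consequently $h'(U)=\rho(h(U))$ for every side $U$, and $h'$ satisfies all equations of the system. If the replacements preserve length, then $h'$ also satisfies the length constraint. Thus $\rho(w)=h'(X)\in S$. Since each $f_j$ occurs only once in $w$, this is the word in the claim.
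\end{proof}

\subsection{Series of Blocks}\label{sec:blocks}

Fix a DFA with transition morphism $\eta\colon\Sig^*\to M$, and let $m=\abs M$. We cut a word into flat blocks and then shorten the series of blocks by skipping from each block to the last block of the same type.

\begin{lemma}\label{lem:blocks}
Every word $w$ belongs to a monomial $P_w$ of size at most $7m^4$ in which every word has a factorization $u_0y_1u_1\cdots y_tu_t$, with $t\ge0$ and nonempty $y_j$, such that:
\begin{enumerate}[(i)]
\item $u_0u_1\cdots u_t$ and $w$ lead from the initial state to the same state;
\item for $j=1,\dots,t$ there are words $x_j\ne x_j'$ of the same length which are loops both at $\eta(u_{j-1})$ and at $\eta(y_j)$.
\end{enumerate}
The factors of $P_w$ are letters, $\Sig^*$, and languages $c_s^*$, where $s$ does not fork.

Moreover, $w$ belongs to a modular monomial $P_w'$ of size at most $22m^8$ in which every word has such a factorization with the additional property that $\abs{x_j}$ divides $\abs{y_j}$ for all $j$.
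\end{lemma}

\begin{proof}
Factorize $w=v_1\cdots v_kv_{k+1}$ from left to right. For $i\le k$, the block $v_i$ is the shortest nonempty prefix of the remaining word whose value forks. The last block $v_{k+1}$ has no such prefix and may be empty. All blocks are flat.

We first construct $P_w$. The \emph{type} of an index $i\le k$ consists of the state reached by $v_1\cdots v_i$ and the value $\eta(v_i)$. Start with $i=1$ and the empty product, and repeat the following round while $i\le k$.
\begin{enumerate}
\item Let $i'$ be the largest index with the same type as $i$.
\item Append $B_1(v_i)$ to the product.
\item If $i'>i$, append $\Sig^*B_1(v_{i'})$.
\item Continue with $i'+1$ in the place of $i$.
\end{enumerate}
At the end, append $B_1(v_{k+1})$. The resulting monomial $P_w$ contains $w$. Different rounds have different types, so there are at most $m^2$ rounds. By Lemma~\ref{lem:flat}, the size of $P_w$ is at most $m^2(4m^2+1)+2m^2\le7m^4$.

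Given a word of $P_w$, let $y_1,\dots,y_t$ be the factors matched by the products appended in step~3, and let $u_0,\dots,u_t$ be the remaining factors. The word $u_0\cdots u_t$ has the same value as the word obtained from $w$ by deleting all the skipped factors $v_{i+1}\cdots v_{i'}$. Each of these factors starts and ends in the same state of the run on $w$, which proves~(i).

If $y_j$ comes from the round for $i$, then both $u_{j-1}$ and $y_j$ end with a nonempty word of value $s=\eta(v_i)=\eta(v_{i'})$. Every loop at $s$ is therefore a loop at $\eta(u_{j-1})$ and at $\eta(y_j)$. As $s$ forks, Lemma~\ref{lem:loops} provides $x_j$ and $x_j'$ of length $d_s$. This proves~(ii).

For $P_w'$, add to the type of $i$ the residue of $\abs{v_1\cdots v_i}$ modulo $d=d_{\eta(v_i)}$. In step~3, append
\[
  \Sig^r(\Sig^d)^*B_d(v_{i'}),\qquad\text{where } r=\abs{v_{i+1}\cdots v_{i'-1}}\bmod d .
\]
This product contains $v_{i+1}\cdots v_{i'}$, whose length is now a multiple of $d$. Hence the lengths of all its words are multiples of $d$. Properties (i) and (ii) follow as before. There are at most $2m^4$ rounds, and each contributes at most $2m^2+2d+2m^2d\le10m^4$ to the size. The total is at most $20m^8+2m^2\le22m^8$.
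\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:separation}}\label{sec:proof}

\begin{lemma}\label{lem:respect}
Let $\cA$ accept $L$, and let $w\in L$. If $\cA$ has no obstruction, then $P_w\subseteq L$. If $\cA$ has no balanced obstruction, then $P_w'\subseteq L$.
\end{lemma}

\begin{proof}
Factorize a word of $P_w$ as in Lemma~\ref{lem:blocks}. By (i), $u_0\cdots u_t\in L$. We insert $y_1,\dots,y_t$ one after the other and show that the word stays in $L$.

Let $p$ be the state reached by $u_0y_1\cdots y_{j-1}u_{j-1}$, and let $q=p\cdot y_j$. By (ii), the words $x_j$ and $x_j'$ fix both $p$ and $q$. As there is no obstruction, $L_p\subseteq L_q$. By induction $u_j\cdots u_t\in L_p$, so $u_j\cdots u_t\in L_q$, as required.

For $P_w'$ we have $\abs{y_j}=n\abs{x_j}$ with $n\ge1$. If $L_p\not\subseteq L_q$, then $x_j^n$, $(x_j')^n$, and $y_j$ would form a balanced obstruction. The same induction therefore applies.
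\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:blocks} and~\ref{lem:respect} show that (b) implies (c), and that (b$'$) implies (c$'$). It remains to derive (b) from (a), and (b$'$) from (a$'$).

Suppose that $L$ is expressible and that $\cA$ has an obstruction, named as in Figure~\ref{fig:obstruction}. Take $N$ from Lemma~\ref{lem:modify}, and form an $N$-pumped word $ugv$ from $u$, $v$, and the pair $x,x'$. Since $g\in\{x,x'\}^*$, this word belongs to $L$. Write $g=g'x^{k-2}g''$, where $x^{k-2}$ is the selected core and $g',g''\in\{x,x'\}^*$. By Lemma~\ref{lem:modify}, $ug'yg''v\in L$. But $ug'yg''$ leads to $q$, and $v\notin L_q$. This is a contradiction.

If $L$ is expressible with lengths and the obstruction is balanced, replace the core by $yx^{k-3}$ instead. This word has the length of the core and also leads from $p$ to $q$, so we reach the same contradiction.
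\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:separation}]
Let $S$ be an expressible separator, and let $w\in K$. It suffices to show that $P_w$ is disjoint from $K'$. Let $w'=u_0y_1u_1\cdots y_tu_t\in P_w$ be factorized as in Lemma~\ref{lem:blocks}.

Raise the pairs $x_j,x_j'$ to powers of one common length. With these powers and the number $N$ belonging to $S$, form an $N$-pumped word $u_0g_1u_1\cdots g_tu_t$. By (ii), it has the same value as $u_0\cdots u_t$. By (i), it belongs to $K$, and hence to $S$. Lemma~\ref{lem:modify} gives
\[
  w''=u_0\,g_1'y_1g_1''\,u_1\cdots g_t'y_tg_t''\,u_t\in S
\]
for some $g_j',g_j''\in\{x_j,x_j'\}^*$. By (ii) again, $\eta(u_{j-1}g_j')=\eta(u_{j-1})$ and $\eta(y_jg_j'')=\eta(y_j)$. Thus $\eta(w'')=\eta(w')$. Since $w''\notin K'$, we conclude that $w'\notin K'$.

If $S$ is expressible with lengths, use $P_w'$ and choose the exponents so large that every core in $g_j$ is longer than $y_j$. Both lengths are multiples of $\abs{x_j}$. We can therefore replace the selected core by a word $y_jx_j^{n_j}$ of the same length. This word has the value $\eta(y_j)$, and the argument is unchanged.
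\end{proof}

\section{The Case of Pattern Languages}\label{sec:patterns}

A \emph{pattern} $\pi$ is a word made of letters and variables. Its language $L(\pi)$ consists of the words $h(\pi)$ for all assignments $h$. A \emph{multi-pattern language} is a finite union of such languages.

We allow variables to take the value $\e$. Forbidding this gives the same finite unions. In one direction we list the choices of erased variables, and in the other we list the choices of a first letter for each variable.

Every multi-pattern language is expressible, by a formula $\bigvee_i X=\pi_i$. The converse fails even for regular languages, because a pattern cannot force a variable to be a power of a given word.

\begin{example}\label{ex:patterns}
Let $\Sig=\{a,b\}$. The language $a^*$ is expressible. It is not a multi-pattern language, since every pattern with a variable has an instance containing $b$. On the other hand, the set of words in which the number of $b$'s is different from one is
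\[
  L(YY)\cup L(aYY)\cup L(YbY'bY'').
\]
The first two patterns are needed to cover $a^*$. Their other instances contain at least two $b$'s and so do no harm.
\end{example}

In this section $L$ is a regular language, $\eta\colon\Sig^*\to M$ is its syntactic morphism, and $m=\abs M$. For $s,s'\in M$ we write $s\le s'$ if $\lambda s\mu\in\eta(L)$ implies $\lambda s'\mu\in\eta(L)$ for all $\lambda,\mu\in M$. This is a partial order, and it is compatible with multiplication.

For words $z$ and $y$, let $\langle z,y\rangle=\eta(\{z,y\}^*)$. Like every finite monoid, it has a unique minimal ideal. Each element of this ideal belongs to a group $f\langle z,y\rangle f$, where the identity $f$ is an idempotent of the ideal \cite{Pin86}.

Let $z$ be primitive. Let $\nu\le m$ be the least positive integer such that $e=\eta(z)^\nu$ is idempotent. We call $z$ \emph{tame} if
\begin{equation}\label{eq:tame}
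  e\,\eta(z)^r\ \le\ e\,\kappa\,e
\end{equation}
for all $r\ge0$, all words $y\notin z^*$, and all $\kappa$ in the minimal ideal of $\langle z,y\rangle$. Finally, let $Z_L$ be the set of roots of the nonempty words $c_s$, where $s\in M$ does not fork. It has at most $m$ elements, each of length at most $m$.

\begin{theorem}\label{thm:patterns}
For a regular language $L$ the following are equivalent.
\begin{enumerate}[(a)]
\item $L$ is a multi-pattern language.
\item $L$ is expressible, and every primitive word is tame.
\item $L$ is expressible, and every word in $Z_L$ is tame.
\item $L$ is the union of the languages $L(\pi)\subseteq L$ with $\abs\pi\le21m^72^m$.
\end{enumerate}
\end{theorem}

Clearly (b) implies (c). Also (d) implies (a), as there are finitely many patterns of each length up to renaming of variables. Theorem~\ref{thm:main} reduces the remaining work to the factors $c^*$ of a monomial. In Section~\ref{sec:runs} we show that tameness is exactly what is needed to cover a \emph{run} $z^n$ by a short pattern. The theorem then follows in Section~\ref{sec:proof:patterns}.

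\subsection{Run Modifications}\label{sec:runs}

An unknown pattern may repeat a variable any number of times within a run, with any powers of $z$ in between. The first lemma lets us disregard these details.

\begin{lemma}\label{lem:ideal}
Let $L$ be expressible, and let $z$ and $y$ be words which do not commute. If $\kappa$ lies in the minimal ideal of $\langle z,y\rangle$, then $\kappa\tau\kappa=\kappa$ for all $\tau\in\langle z,y\rangle$.
\end{lemma}

\begin{proof}
Let $G=f\langle z,y\rangle f$ be the group containing $\kappa$. It also contains $\kappa\tau\kappa$, so it suffices to show that $G$ is trivial.

Choose $g\in\{z,y\}^*$ with $\eta(g)=f$. The values of $gzg$ and $gyg$ lie in $G$. Hence, for some $n\ge1$, both $A=(gzg)^n$ and $B=(gyg)^n$ have the value $f$. Since $z$ and $y$ are free generators, $x=AB$ and $x'=BA$ are different words. They have the same length, and both have the value $f$.

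For any words $u$ and $w$, the words $x$ and $x'$ fix the states reached by $ux$ and by $uxwx$ in the minimal automaton. By Theorem~\ref{thm:main}, $uxv\in L$ implies $uxwxv\in L$ for all $v$. That is, $f\le f\eta(w)f$. In particular $f\le\gamma$ for every $\gamma\in G$. It follows that $f\le\gamma\le\gamma^2\le\dots\le\gamma^{\abs G}=f$, and so $\gamma=f$.
\end{proof}

\begin{lemma}\label{lem:necessary}
If $L$ is a multi-pattern language, then every primitive word is tame.
\end{lemma}

\begin{proof}
Let $L$ be given by patterns of length at most $\ell$, and let $z,\nu,e,r,y,\kappa$ be as in \eqref{eq:tame}. Let $u$ and $v$ be words with $\eta(u)\,e\,\eta(z)^r\,\eta(v)\in\eta(L)$. We must show that $\eta(u)\,e\kappa e\,\eta(v)\in\eta(L)$.

Choose $n\equiv r\pmod\nu$ with $n>\ell\,(\abs{uv}+(2\nu+2)\abs z)$. Then $w=uz^nv\in L$, so $w=h(\pi)$ for one of the patterns $\pi$. Some variable $Y$ of $\pi$ satisfies $\abs{h(Y)}>\abs{uv}+(2\nu+2)\abs z$. Remove the first $\abs u+\nu\abs z$ and the last $\abs v+\nu\abs z$ letters of $h(Y)$. What remains is a factor of $z^n$ of length at least $2\abs z$, so it contains $z$. Therefore
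\[
  h(Y)=g_1zg_2,\qquad \abs{g_1}\ge\abs u+\nu\abs z,\qquad \abs{g_2}\ge\abs v+\nu\abs z .
\]

In each occurrence of $h(Y)$ in $w$, the displayed $z$ lies within $z^n$, at distance at least $\nu\abs z$ from both ends. As $z$ is primitive, it is one of the $n$ consecutive copies of $z$. Let $k\ge1$ be the number of occurrences of $Y$ in $\pi$. Assigning $g_1y'zg_2$ to $Y$ shows that
\[
  u\,z^{r_0}\,y'\,z^{r_1}\,y'\cdots y'\,z^{r_k}\,v\in L
\]
for every word $y'$. Here $y'$ appears $k$ times, the exponents do not depend on $y'$, and $r_0,r_k\ge\nu$.

Take $y'=z^igz^{i'}$, where $\eta(g)=\kappa$, and where $r_0+i$ and $r_k+i'$ are multiples of $\nu$. The factor between $u$ and $v$ then has the value $e\kappa\tau_1\kappa\cdots\tau_{k-1}\kappa e$, where each $\tau_j$ is a power of $\eta(z)$. Since $y\notin z^*$, the words $z$ and $y$ do not commute. By Lemma~\ref{lem:ideal}, this value equals $e\kappa e$.
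\end{proof}

For the converse we need a pattern that works for all values of its variable at once. It must take a value in the minimal ideal whenever the variable is not a power of $z$.

\begin{lemma}\label{lem:sufficient}
Let $z$ be tame with $\abs z\le m$, and let $n\ge0$. There is a pattern $\pi$ of length at most $3m^32^m$ such that $z^n\in L(\pi)$ and $\eta(z^n)\le\eta(g)$ for all $g\in L(\pi)$.
\end{lemma}

\begin{proof}
Let $Y$ be a variable, and let $H$ be the concatenation of all $2^m$ products of $m$ factors from $\{z,Y\}$. Write $H(y)$ for the result of substituting $y$ for $Y$. Every element of $\langle z,y\rangle$ is the value of a product of fewer than $m$ factors from $\{z,y\}$, and every such product occurs in $H(y)$. Hence $\eta(H(y))$ lies in the minimal ideal of $\langle z,y\rangle$ for every $y$.

The pattern $H^\nu$ contains $D=\nu m2^{m-1}$ copies of $z$ and $D$ copies of $Y$. If $n<2\nu+D$, let $\pi=z^n$. Otherwise write $n=2\nu+D+jD+i$ with $j\ge0$ and $0\le i<D$, and let
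\[
  \pi=z^{\nu+i}\,H^\nu\,z^\nu .
\]
In both cases $\abs\pi\le m(2\nu+2D)+D\le3m^32^m$. There is nothing more to prove in the first case. In the second, substituting $z^j$ for $Y$ gives $z^n$.

Now let $g$ be obtained by substituting an arbitrary word $y$. If $y\in z^*$, then $g=z^{n'}$ with $n'\ge\nu$ and $n'\equiv n\pmod\nu$, so $\eta(g)=\eta(z^n)$. If $y\notin z^*$, then $\eta(g)=e\kappa e$, where $\kappa=\eta(z^iH(y)^\nu)$ lies in the minimal ideal of $\langle z,y\rangle$. By \eqref{eq:tame}, $\eta(z^n)=e\,\eta(z)^{n-\nu}\le\eta(g)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:patterns}}\label{sec:proof:patterns}

\begin{proof}[Proof of Theorem~\ref{thm:patterns}]
Multi-pattern languages are expressible, so (a) implies (b) by Lemma~\ref{lem:necessary}. It remains to show that (c) implies (d).

Let $w\in L$, and construct $P_w$ from the minimal automaton of $L$. By Theorem~\ref{thm:main} and Lemma~\ref{lem:respect}, $P_w\subseteq L$. Fix a factorization of $w$ along the factors of $P_w$. We turn $P_w$ into a pattern $\pi$, using different variables for different factors. Letters are kept, and each factor $\Sig^*$ becomes a variable. A factor $c_s^*$ matches a run $z^n$ of $w$ with $z\in Z_L$; it is replaced by the pattern which Lemma~\ref{lem:sufficient} provides for this run.

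Then $w\in L(\pi)$ and $\abs\pi\le7m^4\cdot3m^32^m$. Let $g\in L(\pi)$. Obtain $g_0$ from $g$ by putting back the original runs of $w$ in place of the instances of their patterns. Then $g_0\in P_w\subseteq L$. Since the order is compatible with multiplication, Lemma~\ref{lem:sufficient} gives $\eta(g_0)\le\eta(g)$. Hence $g\in L$, and $L(\pi)\subseteq L$.
\end{proof}

\section{Decidability}\label{sec:decidability}

The canonical descriptions can be computed. Monomials are regular, so we can test whether one is contained in, or disjoint from, a given regular language. A pattern satisfies $L(\pi)\subseteq L$ if and only if its value lies in $\eta(L)$ for each of the finitely many ways to give its variables values in $M$.

For the decision problems alone, the characterizations give better algorithms than a search through all monomials or patterns.

\begin{lemma}\label{lem:complexity}
Expressibility and expressibility with lengths are \NL-complete for languages given by DFAs, and \PSPACE-complete for languages given by nondeterministic automata.
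\end{lemma}

\begin{proof}
To find an obstruction in a DFA, guess $p$ and $q$. Then guess the words $u$, $y$, and $v$ of Figure~\ref{fig:obstruction} letter by letter, storing at most two current states. Guess $x$ and $x'$ in parallel, storing four states and one bit which records whether the words have differed. For a balanced obstruction, guess $y$ in parallel with $x$ and $x'$. This takes logarithmic space, and \NL{} is closed under complement \cite{Immerman88}. For a nondeterministic automaton, run the same procedure on its subset automaton, in polynomial space.

For the lower bounds, let $\Sig=\{a,b,\#\}$, and let $E$ be the set of words over $\Sig$ with an even number of $b$'s. Given an automaton for $K\subseteq\{a,b\}^*$, we can construct in logarithmic space an automaton of the same kind for
\[
  L=\{a,b\}^*\ \cup\ K\#\Sig^*\ \cup\ \{a,b\}^*\#E .
\]
If $K=\{a,b\}^*$, then $L=\Sig^*$ is expressible. Otherwise choose $u\in\{a,b\}^*\setminus K$. In the minimal automaton of $L$, the state $p$ reached by $u\#$ satisfies $L_p=E$. Together with $q=p\cdot b$, the words $x=aa$, $x'=bb$, and $y=ab$ form a balanced obstruction. Thus universality reduces to both problems. Universality is \NL-complete for DFAs, by graph reachability, and \PSPACE-complete for nondeterministic automata \cite{MS72}.
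\end{proof}

\begin{lemma}\label{lem:test}
Given the syntactic morphism of $L$ and the set $\eta(L)$, one can decide in polynomial time whether $L$ is a multi-pattern language.
\end{lemma}

\begin{proof}
We test condition (c) of Theorem~\ref{thm:patterns}. The monoid $M$ is the state set of a DFA for $L$, so Lemma~\ref{lem:complexity} decides expressibility. The forking elements, the words $c_s$, and hence $Z_L$ are found by searching the graphs used in Lemma~\ref{lem:loops}.

For $z\in Z_L$, condition \eqref{eq:tame} depends on $y$ only through $\eta(y)$. The set $\{\eta(y)\mid y\notin z^*\}$ is computed in the product of $M$ with a DFA for the complement of $z^*$, which needs at most $\abs z+1$ states. For each element of this set, compute $\langle z,y\rangle$ and its minimal ideal, and check \eqref{eq:tame} for $0\le r<\nu$.
\end{proof}

\begin{corollary}\label{cor:decidability}
Each of the following questions about a given regular language $L$ is decidable.
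\begin{enumerate}[i.)]
\item Is $L$ expressible by a word equation?
\item Is $L$ expressible by word equations with length constraints?
\item Is $L$ a finite union of pattern languages?
\end{enumerate}
It is also decidable whether two given regular languages are separated by a language of the kind in i.), or of the kind in ii.). Whenever the answer is positive, a suitable formula or set of patterns can be computed.
\end{corollary}

\section*{Final Remarks}

Word equations can express many languages which are not regular. Within the regular languages, however, Theorem~\ref{thm:main} shows that they provide only constants, powers of a fixed word, and unconstrained factors, combined by product and union. Length constraints, however complicated, add only congruences on the lengths of the unconstrained factors. In particular, recognizing the regular constraints that can be rewritten with equations and length constraints does not require an algorithm for solving such equations.

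Our bounds limit the size of each monomial, but the canonical formula may have exponentially many disjuncts in terms of $m$. We have not tried to optimize the bounds. For multi-pattern languages given by DFAs, Lemma~\ref{lem:test} yields an exponential-time algorithm, and we have not determined the exact complexity. Nor does our method decide whether a regular language is the language of a single pattern, since it relies on the freedom to add new patterns to a description.

\begin{thebibliography}{99}

\bibitem{Angluin80}
D.~Angluin.
Finding patterns common to a set of strings.
\emph{J. Comput. Syst. Sci.}, 21:46--62, 1980.

\bibitem{BS88}
J.~R. B\"uchi and S.~Senger.
Definability in the existential theory of concatenation and undecidable extensions of this theory.
\emph{Z. Math. Logik Grundlagen Math.}, 34:337--342, 1988.

\bibitem{DGGKM24}
J.~D. Day, V.~Ganesh, N.~Grewal, M.~Konefal, and F.~Manea.
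A closer look at the expressive power of logics based on word equations.
\emph{Theory Comput. Syst.}, 68, 2024.

\bibitem{DGGM23}
J.~D. Day, V.~Ganesh, N.~Grewal, and F.~Manea.
On the expressive power of string constraints.
\emph{Proc. ACM Program. Lang.}, 7(POPL), 2023.

\bibitem{GS08}
C.~Gla{\ss}er and H.~Schmitz.
Languages of dot-depth 3/2.
\emph{Theory Comput. Syst.}, 42:256--286, 2008.

\bibitem{Immerman88}
N.~Immerman.
Nondeterministic space is closed under complementation.
\emph{SIAM J. Comput.}, 17:935--938, 1988.

\bibitem{JOS10}
S.~Jain, Y.~S. Ong, and F.~Stephan.
Regular patterns, regular languages and context-free languages.
\emph{Inf. Process. Lett.}, 110:1114--1119, 2010.

\bibitem{KMP00}
J.~Karhum\"aki, F.~Mignosi, and W.~Plandowski.
The expressibility of languages and relations by word equations.
\emph{J. ACM}, 47:483--505, 2000.

\bibitem{KK11}
L.~Kari and S.~Kopecki.
Deciding whether a regular language is generated by a splicing system.
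arXiv:1112.4897, 2011.

\bibitem{KMPS95}
L.~Kari, A.~Mateescu, G.~P\u{a}un, and A.~Salomaa.
Multi-pattern languages.
\emph{Theor. Comput. Sci.}, 141:253--268, 1995.

\bibitem{Lothaire83}
M.~Lothaire.
\emph{Combinatorics on Words}.
Addison-Wesley, 1983.

\bibitem{Makanin77}
G.~S. Makanin.
The problem of solvability of equations in a free semigroup.
\emph{Mat. Sbornik}, 103:147--236, 1977.

\bibitem{MS72}
A.~R. Meyer and L.~J. Stockmeyer.
The equivalence problem for regular expressions with squaring requires exponential space.
In \emph{Proc. 13th Symposium on Switching and Automata Theory}, pages 125--129, 1972.

\bibitem{Pin86}
J.-\'E. Pin.
\emph{Varieties of Formal Languages}.
Plenum, 1986.

\bibitem{PW97}
J.-\'E. Pin and P.~Weil.
Polynomial closure and unambiguous product.
\emph{Theory Comput. Syst.}, 30:383--422, 1997.

\bibitem{PR98}
W.~Plandowski and W.~Rytter.
Application of Lempel-Ziv encodings to the solution of word equations.
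In \emph{Proc. ICALP 1998}, LNCS 1443, pages 731--742, 1998.

\bibitem{RS14}
D.~Reidenbach and M.~L. Schmid.
Regular and context-free pattern languages over small alphabets.
\emph{Theor. Comput. Sci.}, 518:80--95, 2014.

\bibitem{Schulz90}
K.~U. Schulz.
Makanin's algorithm for word equations: two improvements and a generalization.
In \emph{Word Equations and Related Topics (IWWERT 1990)}, LNCS 572, pages 85--150, 1992.

\bibitem{TSF25}
S.~M. Thompson, N.~Schweikardt, and D.~D. Freydenberger.
Characterization and decidability of FC-definable regular languages.
In \emph{Proc. LICS 2025}, 2025.

\end{thebibliography}

\end{document}
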